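\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coker}{coker}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\FIM}{\mathrm{FIM}}
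\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Rp}{\mathrm{R}\pi_*}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfo}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}

\title[Regularity of $\FI^m$-modules and $\FI_d$-modules]{An exact formula for the regularity of $\FI^m$-modules and $\FI_d$-modules over Noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the regularity of a finitely generated module over $\FI_{d_1}\times\cdots\times\FI_{d_m}$ in terms of its local cohomology, for every commutative Noetherian coefficient ring. This answers a question of Li and Yu on $\FI^m$ and a question of Sam and Snowden on $\FI_d$. The proof rests on a characteristic-free description of the derived category by coherent sheaves on Grassmannians. As applications we determine all sufficiently high homological degrees and the exponential growth rate of Betti numbers.
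\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Regularity controls the stable ranges in representation stability, and for $\FI$-modules there are two basic theorems about it. Church and Ellenberg \cite{CE} bounded it by the degrees of generators and relations. Nagpal, Sam, and Snowden \cite{NSS} computed it exactly from local cohomology, as conjectured by Li and Ramos \cite{LR1}. The first theorem has counterparts for the product category $\FI^m$ \cite{GL, GT} and, in characteristic 0, for the colored category $\FI_d$ \cite{SS3}. Li and Yu \cite[Subsection 6.3]{LY} asked for a counterpart of the second theorem for $\FI^m$, and Sam and Snowden \cite[Subsection 1.3]{SS3} asked the same for $\FI_d$. For $\FI^m$, Li and Ramos \cite{LR2} showed that local cohomology bounds syzygies up to torsion.

In this paper we answer both questions with one formula. It holds for every finite product of the categories $\FI_d$ and over every commutative Noetherian ring. One local cohomology functor is not enough: there is one for each vector of ranks. Each local cohomology module contributes the degree of a polynomial that is read off from its Hilbert series.

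\subsection{Notation}

Fix a commutative Noetherian ring $k$ and a tuple $\bfd=(d_1,\ldots,d_m)$ of positive integers, and let $\C=\FI_{d_1}\times\cdots\times\FI_{d_m}$. An object of $\C$ is a finite set $T$ in which every element has a \emph{type} $i\in[m]$. The \emph{type of $T$} is the vector $\bfn\in\N^m$ counting the elements of each type. A morphism is a type-preserving injection, together with a color in $[d_i]$ for each element of type $i$ outside its image. Thus $\C=\FI^m$ when all $d_i=1$. We order $\N^m$ componentwise, write $\bfo_i$ for the $i$-th unit vector, and put $|\bfn|=\sum n_i$ and $S_\bfn=\prod S_{n_i}$.

Let $E_i=k^{d_i}$, and let $E^{\otimes U}$ be the tensor product having one factor $E_i$ for each element of $U$ of type $i$. A \emph{$\C$-module} $V$ is a functor from $\C$ to $k$-modules. Equivalently, it is a functor for bijections together with a natural, associative, and unital multiplication
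\[
E^{\otimes U}\otimes V(T)\to V(U\sqcup T).
\]
We write $V_\bfn$ for its value on a set of type $\bfn$. As in \cite{LY}, put $H_s(V)=\Tor_s^{k\C}(k\C/\mm,V)$, where $\mm$ is spanned by the non-invertible morphisms. The \emph{homological degrees} and the \emph{regularity} are
\[
\hd_s(V)=\sup\{|\bfn| \mid H_s(V)_\bfn\neq0\},\qquad \reg(V)=\sup_{s\geqslant0}\,(\hd_s(V)-s).
\]
The supremum of the empty set and the degree of the zero polynomial are $-\infty$.

We embed $\bigwedge^rE_i$ in $E_i^{\otimes r}$ by antisymmetrization, so that its elements act on $\C$-modules. Let $\mathbf 0\leqslant\bfr\leqslant\bfd$. A module has \emph{rank $\leqslant\bfr$} if, for every $i$, each of its elements is killed by all sufficiently long products of elements of $\bigwedge^{r_i+1}E_i$. Let $\Gamma_\bfr V$ be the largest submodule of $V$ of rank $\leqslant\bfr$. The right derived functors $H^j_\bfr$ of $\Gamma_\bfr$ are the \emph{local cohomology} functors. Note that $\Gamma_\bfd$ is the identity. For $\FI^m$, the submodule $\Gamma_\bfr V$ consists of the elements that are torsion in every direction $i$ with $r_i=0$.

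\subsection{Standard complexes}

Let $Y_\bfr=\prod_i\Gr(r_i,E_i)$ be the product of the Grassmannians of rank $r_i$ quotients. It comes with the structure map $\pi\colon Y_\bfr\to\Spec k$ and the tautological sequences $0\to\cR_i\to E_i\otimes\cO\to\cQ_i\to0$. A \emph{sheaf of type $\bfa$} is a sheaf $\cW$ on $Y_\bfr$ with an action of $S_\bfa$. We view it as a functor for bijections that vanishes on sets of other types. It induces a sheaf of $\C$-modules
\begin{equation}\label{induced}
M_\cQ(\cW)(T)=\bigoplus_{T=U\sqcup T'}\cQ^{\otimes U}\otimes\cW(T').
\end{equation}
For coherent $\cW$ we call $\Rp M_\cQ(\cW)$ a \emph{standard complex of rank $\bfr$}. The standard complexes of rank $\bfd$ are the usual induced modules.

Let $\D$ be the derived category of complexes of $\C$-modules with bounded and finitely generated cohomology. Let $\D_{\leqslant\bfr}\subseteq\D$ consist of the complexes whose cohomology has rank $\leqslant\bfr$. Let $\D_\bfr$ be the triangulated category generated by the standard complexes of rank $\bfr$.

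\begin{theorem}\label{structure}
For every $\bfr$ the following statements hold:
\begin{enumerate}
\item $\D_{\leqslant\bfr}$ is generated, as a triangulated category, by the $\D_\bfs$ with $\bfs\leqslant\bfr$;
\item $\RG_\bfr$ is the identity on $\D_\bfs$ if $\bfs\leqslant\bfr$, and is zero on $\D_\bfs$ otherwise;
\item $\Hom(\D_\bfr,\D_\bfs)=0$ unless $\bfs\leqslant\bfr$.
\end{enumerate}
In particular, $\RG_\bfr$ maps $\D=\D_{\leqslant\bfd}$ into $\D_{\leqslant\bfr}$.
\end{theorem}

\begin{remark}
For $m=1$ and $k=\mathbb C$, this decomposition is due to Sam and Snowden \cite{SS2}. We take the rank stratification and the use of Grassmannians from their work. Their proof uses Schur functors and Bott's theorem, which we have to avoid. For $\FI^m$ the Grassmannians are points, and the theorem is a refinement of results in \cite{LY, LR2}.
\end{remark}

\subsection{Regularity}

Over a field, the Hilbert series of a finitely generated $\C$-module $N$ has the form
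\[
h_N(x)=\sum_\bfn\dim N_\bfn\,\frac{x^\bfn}{\bfn!}=\sum_{\mathbf 0\leqslant\bfr\leqslant\bfd}p_\bfr(N)\,e^{r_1x_1+\cdots+r_mx_m}
\]
with unique polynomials $p_\bfr(N)\in\mathbb Q[x_1,\ldots,x_m]$; see \cite{Sn, SS1} or Lemma \ref{hilbert}.

\begin{definition}
The \emph{stable degree} of a finitely generated $\C$-module $N$ of rank $\leqslant\bfr$ is
\[
\delta_\bfr(N)=\sup\{\deg p_\bfr(N/\fp N)\mid\fp\text{ is a maximal ideal of }k\},
\]
where $\deg$ is the total degree.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Let $V$ be a finitely generated $\C$-module over a commutative Noetherian ring. Then
\[
\reg(V)=\max\{\,j+\delta_\bfr(H^j_\bfr(V))\mid\mathbf 0\leqslant\bfr\leqslant\bfd,\ j\geqslant0\,\}.
\]
\end{theorem}

\begin{remark}
For $\FI$, the number $\delta_0$ is the top degree of a torsion module and $\delta_1$ is the stable degree of \cite{CMNR}, so one recovers the theorem of \cite{NSS}. To our knowledge the formula is new for every other $\bfd$, even over $\mathbb C$.
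\end{remark}

\begin{example}
Let $k$ be a field.

(1) Let $V$ be the $\FI^2$-module $M(a)\boxtimes k_b$, where $M(a)$ is free on one generator of degree $a$ and $k_b$ is $k$ placed in degree $b$. Then $\hd_s(V)=s+a+b$ for all $s$. Its torsion degree in the sense of \cite{LY} is only $b$, and $H^*_{(0,0)}(V)=0$. So neither of these invariants computes the regularity. The value $a+b$ comes from the intermediate rank $(1,0)$, since $h_V=x_1^ax_2^be^{x_1}/b!$.

(2) A finitely generated $\N$-graded module $N$ over $\Sym(k^d)$ is an $\FI_d$-module of rank $\leqslant1$, with trivial actions of the symmetric groups. Here $H^j_0(N)$ is the part in nonnegative degrees of the classical local cohomology of $N$. The term with $r=1$ is the dimension of the support of $N$ in $\mathbb P^{d-1}$. For instance, the $\FI_d$-module $\Sym(k^d)$ has regularity $d-1$.
\end{example}

\subsection{Homological degrees}

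The terms with $\bfr\neq\bfd$ describe the tail of a resolution. As in \cite{LY}, a module is \emph{relative projective} if it has a finite filtration whose factors are induced modules.

\begin{theorem}\label{tail}
Let $V$ be a finitely generated $\C$-module. Then $V$ is relative projective if and only if $H^j_\bfr(V)=0$ for all $j$ and all $\bfr\neq\bfd$. If it is not, then for all $s\gg0$
\[
\hd_s(V)=s+\max\{\,j+\delta_\bfr(H^j_\bfr(V))\mid\bfr\neq\bfd,\ j\geqslant0\,\}.
\]
\end{theorem}

\begin{remark}
For $\FI^m$, the first statement is a form of a result of Li and Ramos \cite{LR2}. For $\FI$, Bahran \cite{B1} gave an explicit range for the second.
\end{remark}

\subsection{Hilbert functions and Betti numbers}

Over a field we obtain two numerical consequences. The second is an analogue of the Auslander--Buchsbaum formula.

\begin{theorem}\label{numerical}
Let $V$ be a nonzero finitely generated $\C$-module over a field.
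\begin{enumerate}
\item For every $\bfr$ one has $p_\bfr(V)=\sum_j(-1)^jp_\bfr(H^j_\bfr(V))$, and this polynomial has degree at most $\reg(V)$. In particular, for $\C=\FI_d$ there are polynomials $q_r$ of degree at most $\reg(V)$ with $\dim V_n=\sum_{r=1}^dq_r(n)r^n$ for all $n>\reg(V)$.
\item If $\C=\FI_d$, then
\[
\lim_{s\to\infty}\Big(\sum_n\dim H_s(V)_n\Big)^{1/s}+\min\{r\mid H^*_r(V)\neq0\}=d.
\]
\end{enumerate}
\end{theorem}

\subsection{Remarks}

The difficulty in Theorem \ref{main} is to exclude cancellation between different ranks and different cohomological degrees. We do this in two steps. First, the top linear strand of a complex of rank $\leqslant\bfr$ is dual to a module without torsion of the complementary rank $\bfd-\bfr$. This implies that local cohomology cannot increase regularity. Second, we introduce a derivative functor along a \emph{generic} $r_i$-dimensional space of colors. By the first step it lowers regularity by at least one, while it acts on $p_\bfr$ as a partial derivative.

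The exchange of the ranks $r$ and $d-r$ is modeled on the Fourier transform of \cite{SS2}. The relation between derivative functors and homology goes back to Church and Gan \cite{Ch, Gan}; see also \cite{B2}.

\section{Preliminary results}

We need modules with sheaf coefficients. Let $E=(E_1,\ldots,E_m)$ be any tuple of vector bundles on a Noetherian scheme. An \emph{$E$-module} is a functor for bijections with values in quasi-coherent sheaves, together with a multiplication as in Subsection 1.2. Induced modules $M_E(W)$ are defined as in \eqref{induced}. Submodules of finitely generated $E$-modules are finitely generated. Indeed, this is a local statement, and finite products of the categories $\FI_d$ are quasi-Gr\"obner \cite[Theorem 1.1.3, Proposition 4.3.5, and Subsection 7.1]{SS1}.

Any two multiplications commute up to a relabeling of the new points. Thus a collection of tensors generates an ideal $\fb$, the submodules $\fb^nV$ are defined, and the elements killed by $\fb^n$ form a submodule, just as in commutative algebra.

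\subsection{Shift functors}

Put $(\Sigma_UV)(T)=V(U\sqcup T)$, and write $\Sigma_i$ when $U=\{*\}$ has type $\bfo_i$. Multiplication is a natural homomorphism $E^{\otimes U}\otimes V\to\Sigma_UV$.

\begin{lemma}\label{shift}
Let $V$ be an $E$-module. One has:
\begin{enumerate}
\item $\Sigma_iM_E(W)\cong(E_i\otimes M_E(W))\oplus M_E(\Sigma_iW)$, and multiplication is the inclusion of the first summand. In particular, $\Sigma_i$ preserves finite generation.
\item $\Sigma_i$ is exact and has an exact left adjoint.
\item If $f_1,\ldots,f_r\in E_i$ and $\sum_af_av_a=0$ in $\Sigma_iV$, then $f_1\wedge\cdots\wedge f_r$ kills every $v_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): In \eqref{induced} the point $*$ lies either in $U$ or in $T'$.

(2): The left adjoint sends $V$ to $T\mapsto\bigoplus_tV(T\setminus t)$, where $t$ runs over the elements of $T$ of type $i$.

(3): Multiply the relation by $\bigotimes_{b\neq a}f_b$, placed on $r-1$ new points. Then take the alternating sum over all permutations of these points and $*$. The terms with a repeated vector vanish, and $\pm(f_1\wedge\cdots\wedge f_r)v_a$ remains.
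\end{proof}

\subsection{Torsion modules}

Let $\fa_\bfr$ be the ideal generated by all the $\bigwedge^{r_i+1}E_i$, and put $P_\bfr=\bigotimes_i\bigwedge^{r_i}E_i$. We call a module \emph{$\bfr$-negligible} if each of its elements is killed by $P_\bfr^{\otimes n}$ for some $n$. We call it \emph{$\bfr$-torsion free} if it has no nonzero $\bfr$-negligible submodule. We drop the prefix when $\bfr$ is clear. Modules of rank $\leqslant\bfr$ and negligible modules form localizing subcategories, which are stable under $\Sigma_i$ and under its left adjoint. Moreover, $\Gamma_\bfr$ commutes with $\Sigma_i$.

\begin{lemma}\label{torsion}
Let $V$ be a $\C$-module. One has:
\begin{enumerate}
\item If $V$ is finitely generated of rank $\leqslant\bfr$, then $\fa_\bfr^nV=0$ for some $n$.
\item If $V$ has rank $\leqslant\bfs$ and $\bfs\not\geqslant\bfr$, then $V$ is $\bfr$-negligible.
\item If $V$ is finitely generated, of rank $\leqslant\bfr$, and $\bfr$-negligible, then it has a finite filtration in which every factor has rank $\leqslant\bfs$ for some $\bfs<\bfr$.
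\item $V$ is $\bfr$-torsion free if and only if, for each $i$, no nonzero element of $V$ is killed by $\bigwedge^{r_i}E_i$.
\item If multiplication $V\to\Sigma_UV$ by some $\omega\in\bigwedge^{r_i+1}E_i$ is a split injection, then $\RG_\bfr V=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements (1) and (2) follow from the definitions.

Let $\fb_i$ be the ideal generated by $\bigwedge^{r_i}E_i$. A finitely generated negligible module is killed by $(\fb_1\cdots\fb_m)^n$ for some $n$. Multiplying by these ideals one at a time gives a finite filtration in which each factor is killed by some $\fb_i$. This proves (3). Its last nonzero term proves the nontrivial direction of (4).

(5): We use the argument of \cite[Subsection 3.2]{LR2}, which is credited there to Nagpal. The functor $\Sigma_U$ is exact, preserves injectives, and commutes with $\Gamma_\bfr$. Hence multiplication by $\omega$ is an injection $H^j_\bfr(V)\to\Sigma_UH^j_\bfr(V)$. But every element of $H^j_\bfr(V)$ is killed by a power of $\omega$.
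\end{proof}

\subsection{The Koszul complex}

Let $\det T$ be the top exterior power of $k^T$. For a bounded complex $C$ of $\C$-modules, define a complex $L(C)$ by
\[
L^\rho(C)(T)=\bigoplus_{T=U\sqcup T'}E^{\otimes U}\otimes\det T'\otimes C^{\rho-|T'|}(T').
\]
Its differential sends $(\bigotimes_{u\in U}e_u)\otimes\theta\otimes c$ to
\[
\sum_{u\in U}\Big(\bigotimes_{u'\neq u}e_{u'}\Big)\otimes(u\wedge\theta)\otimes e_uc+(-1)^{|T'|}\Big(\bigotimes_{u\in U}e_u\Big)\otimes\theta\otimes dc.
\]
The functor $L$ is exact. For a module $V$ there are isomorphisms of $k$-modules
\begin{equation}\label{koszul}
H_s(V)(T)\cong H^{|T|-s}(L(V))(T).
\end{equation}
Indeed, both sides agree for $s=0$. For $s>0$ the right side vanishes on free modules, by the computation in Lemma \ref{local}(2) below with $\bfs=\bfd$.

We use \eqref{koszul} to define $H_s(C)$ for complexes, and we put
\[
\reg(C)=\sup\{\rho\mid H^\rho(L(C))\neq0\}.
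\]
Then $\reg(C[-1])=\reg(C)+1$. In an exact triangle, the regularity of the middle term is at most the larger of the other two. Regularity is unchanged by faithfully flat base change.

\begin{lemma}\label{basic}
Let $C$ be a bounded complex.
\begin{enumerate}
\item If $H^j(C)\neq0$, then $\reg(C)\geqslant j$.
\item If $\bigoplus_\bfn H_s(C)_\bfn$ is a finitely generated $k$-module for every $s$, then $C\in\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=H^l(C)$ be the top nonzero cohomology. Then $H_{-l}(C)=H_0(N)\neq0$, which gives (1). In (2) it follows that $N$ is finitely generated. By Noetherianity, $N$ also satisfies the hypothesis of (2). Hence so does the truncation $\tau_{<l}C$, and we conclude by induction.
\end{proof}

Define a \emph{contraction} $\Sigma_iL(C)\to E_i\otimes L(C)$ by killing the summands with $*\in T'$ and pulling out the factor indexed by $*$ from the others. It is a surjective chain map. Its kernel is $L(\Sigma_iC)[-1]$, and the connecting map is induced by the multiplication $E_i\otimes C\to\Sigma_iC$. So for every direct summand $F\subseteq E_i$ we obtain an exact sequence
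\begin{equation}\label{contraction}
0\to L\big(\mathrm{cone}(F\otimes C\to\Sigma_iC)\big)[-1]\to\Sigma_iL(C)\to(E_i/F)\otimes L(C)\to0.
\end{equation}

Fix an injective cogenerator $J$ of the category of $k$-modules, and put $\Phi(C)=\Hom_k(L(C),J)$. The duals of the contractions make $\Phi(C)$ a complex of $E^*$-modules, where $E^*=(E_1^*,\ldots,E_m^*)$. All our definitions apply to these modules as well. The functor $\Phi$ is contravariant and triangulated, and $H^{-\rho}(\Phi(C))=\Hom_k(H^\rho(L(C)),J)$. If $\rho=\reg(C)$ is finite, this is the lowest nonzero cohomology of $\Phi(C)$.

\section{Standard complexes}

The scheme $Y_\bfr$ is covered by standard affine charts. On each of them a fixed set of $r_i$ basis vectors of $E_i$ maps to a basis of $\cQ_i$, and the complementary dual basis vectors map to a basis of $\cR_i^*$. We compute $\Rp$ with the \v Cech complex of this cover. For a coherent sheaf or a finitely generated $\cQ$-module $\cW$, let $\dim\cW$ be the largest dimension of a fiber of $\supp\cW\to\Spec k$.

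\subsection{Local modules}

Let $R$ be the coordinate ring of an intersection of standard charts of $Y_\bfs$, and let $W$ be an arbitrary $RS_\bfa$-module. We call $M_\cQ(W)$, regarded as a $\C$-module over $k$, a \emph{local module of rank $\bfs$}. A standard complex of rank $\bfs$ is a bounded complex of finite sums of such modules.

\begin{lemma}\label{local}
Let $X=M_\cQ(W)$ be a local module of rank $\bfs$. One has:
\begin{enumerate}
\item $\RG_\bfr X=X$ if $\bfs\leqslant\bfr$, and $\RG_\bfr X=0$ otherwise.
\item $\Phi(X)$ is quasi-isomorphic to a shift of a local $E^*$-module of rank $\bfd-\bfs$.
\item $\reg(\Rp M_\cQ(\cW))\leqslant|\bfa|+\dim\cW$ for every coherent sheaf $\cW$ of type $\bfa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Suppose that $s_i>r_i$. Choose $r_i+1$ basis vectors of $E_i$ that map to part of a basis of $\cQ_i$. Their exterior product spans a direct summand of $\cQ_i^{\otimes(r_i+1)}$. By Lemma \ref{shift}(1) it acts on $X$ by a split injection, and Lemma \ref{torsion}(5) applies.

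Now let $\bfs\leqslant\bfr$. Work with $\C$-modules over $R$, and let $\fb$ be the ideal generated by the $\cR_i$, so that $\fb X=0$. If $N$ is finitely generated, then its Rees module $\bigoplus_n\fb^nN$ is a finitely generated module for the tuple $(E_i\otimes R)\oplus\cR_i$. It is therefore Noetherian, which gives the Artin--Rees lemma for $\fb$. Consequently an essential extension of a $\fb$-power torsion module is $\fb$-power torsion, and $X$ has an injective resolution by such modules. They have rank $\leqslant\bfs$ because $\fa_\bfs\subseteq\fb$. They remain injective over $k$ because $R$ is flat over $k$. Hence $\RG_\bfr X=X$.

(2): The complex $L(X)(T)$ is the direct sum, over the subsets $T'\subseteq T$ of type $\bfa$, of the complexes
\[
\Big(\bigotimes_{t\in T\setminus T'}\big(E_{i(t)}\otimes R\to\cQ_{i(t)}\big)\Big)\otimes_R\big(\det T'\otimes W(T')\big)[-|\bfa|].
\]
Here $i(t)$ is the type of $t$, and the two-term complexes lie in degrees 0 and 1. Thus $L(X)$ has cohomology only in degree $|\bfa|$, where it equals
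\begin{equation}\label{strand}
T\mapsto\bigoplus_{T=U\sqcup T'}\cR^{\otimes U}\otimes\det T'\otimes W(T').
\end{equation}
The dual of \eqref{strand} is $M_{\cR^*}(\Hom_k(\det\otimes W,J))$. This is a local module, since the quotients $E_i^*\to\cR_i^*$ identify $Y_\bfs$ and its charts with $\prod_i\Gr(d_i-s_i,E_i^*)$ and its charts.

(3): By \eqref{strand}, the module $H^\rho(L(\Rp M_\cQ(\cW)))(T)$ is a sum of modules of the form $H^{\rho-|\bfa|}(Y_\bfs,\cR^{\otimes U}\otimes\cW)$. These vanish for $\rho-|\bfa|>\dim\cW$ by \cite[III.11.2]{H}.
\end{proof}

\subsection{Passing to the Grassmannian}

Fix $\bfr$, and write $Y=Y_\bfr$ and $P=P_\bfr$. Let $U$ be a set of type $\bfr$, and let $nU$ be the disjoint union of $n$ copies of $U$. The Pl\"ucker bundle $\cO(1)=\bigotimes_i\det\cQ_i$ is a subbundle of $\cQ^{\otimes U}$ and a quotient of $P\otimes\cO$. On any $\cQ$-module $\cV$, multiplication by $p\in P^{\otimes n}$ therefore factors as
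\begin{equation}\label{factor}
\cV(T)\xrightarrow{\ p\ }\cV(T)\otimes\cO(n)\xrightarrow{\ \mu\ }\cV(nU\sqcup T).
\end{equation}
For an induced $\cQ$-module the map $\mu$ is injective. So these modules, and their modules of global sections, are torsion free.

\begin{lemma}\label{push}
Let $\cV$ be a finitely generated $\cQ$-module. Then $\Rp\cV\in\D_{\leqslant\bfr}$. The module $\mathrm R^j\pi_*\cV$ is negligible if $j>0$ or if $\cV$ is negligible.
\end{lemma}

\begin{proof}
Regard $\cV$ as an $(E\otimes\cO)$-module. By Noetherianity each sheaf $\bigoplus_\bfn H_s(\cV)_\bfn$ is coherent. The spectral sequence $H^q(Y,H_{s+q}(\cV))\Rightarrow H_s(\Rp\cV)$ involves only finitely many $q$, so Lemma \ref{basic}(2) gives $\Rp\cV\in\D$. The cohomology is killed by $\fa_\bfr$. The last statement follows from \eqref{factor}: for $n\gg0$, the middle term has no higher cohomology, and $\mu=0$ if $\cV$ is negligible.
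\end{proof}

\begin{lemma}\label{sheaf}
Let $V$ be a finitely generated $\C$-module with $\fa_\bfr V=0$. Then $V\otimes\cO$ has a quotient $\cQ$-module $\cV$ such that $V\to\pi_*\cV$ has negligible kernel and cokernel.
\end{lemma}

\begin{proof}
We use the straightening law, which holds over any ring; see \cite[II.2]{ABW} and \cite[Sections 2.1 and 3.1]{W}. It says that $(\bigwedge^rE_i)^{\otimes n}$ maps onto the degree $n$ part of the Pl\"ucker ring of $\Gr(r,E_i)$. The kernel is spanned by the images, in adjacent tensor factors, of the maps
\[
\textstyle\bigwedge^{r+l}E_i\otimes\bigwedge^{r-l}E_i\to\bigwedge^rE_i\otimes\bigwedge^lE_i\otimes\bigwedge^{r-l}E_i\to\bigwedge^rE_i\otimes\bigwedge^rE_i,\qquad1\leqslant l\leqslant r.
\]
Inside $E_i^{\otimes2r}$, the image of $\alpha\otimes\beta$ is a signed sum of permutations of the tensor $\alpha\otimes\beta$. It therefore lies in the ideal generated by $\bigwedge^{r+1}E_i$.

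Let $G_n(T)=P^{\otimes n}\cdot V(T)\subseteq V(nU\sqcup T)$. By the previous paragraph, $\bigoplus_nG_n(T)$ is a graded module over the homogeneous coordinate ring of $Y$, generated by $G_0(T)=V(T)$. Let $\cV(T)$ be the associated coherent sheaf. Then $\cV$ is a quotient of the $(E\otimes\cO)$-module $V\otimes\cO$. By Cramer's rule, $\cR_i$ is the image of
\[
\textstyle\bigwedge^{r_i+1}E_i\otimes\bigotimes_{l\neq i}\bigwedge^{r_l}E_l\otimes\cO(-1)\to E_i\otimes P\otimes\cO(-1)\to E_i\otimes\cO.
\]
Since $\fa_\bfr V=0$, the bundle $\cR_i$ acts as zero on $\cV$. Thus $\cV$ is a $\cQ$-module.

By Serre's theorem, $G_n(T)=H^0(Y,\cV(T)\otimes\cO(n))$ for $n\gg0$. So an element of the kernel of $V(T)\to H^0(Y,\cV(T))$ is killed by $P^{\otimes n}$. Now let $\sigma\in H^0(Y,\cV(T))$ and $p\in P^{\otimes n}$. We can write $p\sigma=\sum_ap_av_a$ in $\cV(T)\otimes\cO(n)$, with $p_a\in P^{\otimes n}$ and $v_a\in V(T)$. Applying $\mu$ shows that the product of $p$ and $\sigma$ comes from $V(nU\sqcup T)$. Hence the cokernel is negligible too.
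\end{proof}

\subsection{Approximation by induced modules}

For a $\cQ$-module $\cV$, let $D_i\cV$ be the cokernel of $\cQ_i\otimes\cV\to\Sigma_i\cV$. The kernel of this map is negligible, by Lemma \ref{shift}(3) applied to a local basis of $\cQ_i$. By the snake lemma, $D_i$ induces an exact functor on the quotient category by negligible modules. Composites of these functors are given by
\[
D_T\cV=\Sigma_T\cV\Big/\sum_{t\in T}\cQ_{i(t)}\cdot\Sigma_{T\setminus t}\cV.
\]
Let $B(\cV)\subseteq\N^m$ be the set of types of those $T$ for which $D_T\cV$ is not negligible. This set is closed downward, and it is empty exactly when $\cV$ is negligible. Since $D_TM_\cQ(\cW)=M_\cQ(\Sigma_T\cW)$, it is finite when $\cV$ is finitely generated.

\begin{lemma}\label{approx}
Let $\cV$ be a finitely generated $\cQ$-module, and let $\bfa$ be maximal in $B(\cV)$. There are a nonzero coherent sheaf $\cW$ of type $\bfa$, with $\supp\cW\subseteq\supp\cV$, and a homomorphism $\varphi\colon\cV\to M_\cQ(\cW)$ such that
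\[
B(\ker\varphi)\subseteq B(\cV)\setminus\{\bfa\},\qquad B(\coker\varphi)\subseteq\{\bfb\mid\bfb<\bfa\}.
\]
\end{lemma}

\begin{proof}
Call a $\cQ$-module \emph{saturated} if $\Hom$ and $\Ext^1$ from every negligible module into it vanish. Every $\cQ$-module has a functorial map, with negligible kernel and cokernel, to a saturated one \cite[Chapter III]{Gab}. Let $T'$ have type $\bfa$, and let $D_{T'}\cV\to\mathcal S$ be this map.

The exact functors $\Sigma_i$ and $\cQ_i\otimes-$ have exact left adjoints that preserve negligible modules, so they preserve saturated modules. By the maximality of $\bfa$, the map $\cQ_i\otimes\mathcal S\to\Sigma_i\mathcal S$ has negligible kernel and cokernel. It is therefore an isomorphism for every $i$. Consequently
\[
\mathcal S(T)=\cQ^{\otimes T}\otimes\cW(T'),\qquad\text{where }\cW(T'):=\mathcal S(\emptyset).
\]
By functoriality, $\cW$ is a nonzero sheaf of type $\bfa$.

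The image of the finitely generated module $D_{T'}\cV$ lies in the submodule of $\mathcal S$ induced from some coherent subsheaf of $\cW(T')$. The quotient by that submodule is both negligible and induced, hence zero. So $\cW$ is coherent. For the same reason $\cW$ vanishes outside $\supp\cV$.

Define $\varphi$ on $\cV(T)$ by taking as its component at $T'\subseteq T$ the composite
\[
\cV(T)\to(D_{T'}\cV)(T\setminus T')\to\cQ^{\otimes(T\setminus T')}\otimes\cW(T').
\]
This is a homomorphism: the product of an element with a vector placed at a point $t$ has zero component at every $T'$ containing $t$. The map $D_{T'}\varphi$ is $D_{T'}\cV\to\mathcal S$, which is an isomorphism modulo negligible modules. The two inclusions follow, since the functors $D_T$ are exact modulo negligible modules and $B(M_\cQ(\cW))=\{\bfb\mid\bfb\leqslant\bfa\}$.
\end{proof}

\subsection{A proof of Theorem \ref{structure}}

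\begin{proof}[A proof of Theorem \ref{structure}]
(1): We use induction on $\bfr$. Let $\mathscr T$ be generated by the $\D_\bfs$ with $\bfs\leqslant\bfr$. Then $\mathscr T\subseteq\D_{\leqslant\bfr}$ by Lemma \ref{push}. By Lemma \ref{torsion}(3) and induction, $\mathscr T$ contains every finitely generated negligible module of rank $\leqslant\bfr$.

Let $\cV$ be a finitely generated $\cQ$-module on $Y_\bfr$. We claim that $\Rp\cV\in\mathscr T$. If $B(\cV)$ is empty, this follows from Lemma \ref{push}. In general it follows from Lemma \ref{approx} by induction on the size of $B(\cV)$. By Lemma \ref{push} we also get $\pi_*\cV\in\mathscr T$. Lemma \ref{sheaf} now shows that $\mathscr T$ contains every finitely generated module killed by $\fa_\bfr$. Hence $\mathscr T=\D_{\leqslant\bfr}$ by Lemma \ref{torsion}(1).

(2): This follows from Lemma \ref{local}(1).

(3): Let $C\in\D_\bfs$ with $\bfs\not\leqslant\bfr$, and let $I$ be a bounded below injective resolution of $C$. By (2) the complex $\Gamma_\bfr I$ is acyclic. Its terms are injective in the category of modules of rank $\leqslant\bfr$, so it is contractible. Thus $\Hom(N,I)=\Hom(N,\Gamma_\bfr I)$ is acyclic for every module $N$ of rank $\leqslant\bfr$.
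\end{proof}

We record the usual formal consequences of such a semi-orthogonal decomposition. Let $\Omega$ be a downward closed set of ranks. Then every $C\in\D$ lies in a functorial triangle
\begin{equation}\label{triangle}
C'\to C\to C''\to,
\end{equation}
where $C'$ is built from the $\D_\bfs$ with $\bfs\in\Omega$, and $C''$ from those with $\bfs\notin\Omega$. For $\Omega=\{\bfs\leqslant\bfr\}$ one has $C'=\RG_\bfr C$.

Applied inside $\D_{\leqslant\bfr}$ with $\Omega=\{\bfs<\bfr\}$, the assignment $C\mapsto C''$ is a triangulated functor $\Pi_\bfr\colon\D_{\leqslant\bfr}\to\D_\bfr$. It kills negligible modules, and the cone of $C\to\Pi_\bfr C$ has negligible cohomology.

Finally, refine the order on ranks to a total order. Then every $C\in\D$ is an iterated extension of objects $C_\bfr\in\D_\bfr$, one for each $\bfr$. Applying $\Pi_\bfr\RG_\bfr$ to this filtration gives
\begin{equation}\label{pieces}
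C_\bfr\cong\Pi_\bfr\RG_\bfr C.
\end{equation}
By Lemma \ref{local}, every $C\in\D$ has $\reg(C)<\infty$, and $\Phi(C)$ has bounded cohomology.

\section{Stable degrees}

In this section we fix $\bfr$ and describe $\delta_\bfr$ by means of exact functors.

\subsection{Generic derivative functors}

The next lemma is McCoy's theorem on zero divisors in polynomial rings, and it has the same proof.

\begin{lemma}\label{mccoy}
Suppose that no nonzero element of $V$ is killed by $\bigwedge^rE_i$. Let $z$ be a finite set of variables, and let $\omega=\sum_\alpha c_\alpha z^\alpha$ be a polynomial whose coefficients span $\bigwedge^rE_i$. Then $\omega$ acts injectively on $V\otimes k[z]$.
\end{lemma}

\begin{proof}
Suppose not. Among all $T$, choose a nonzero $v\in V(T)[z]$ with $\omega v=0$ and with as few terms as possible. Fix a monomial order, and let $z^\alpha$ be the largest monomial with $c_\alpha v\neq0$. The equation $\omega v=0$ forces $c_\alpha$ to kill the leading coefficient of $v$. Thus $c_\alpha v$ is nonzero, is killed by $\omega$, and has fewer terms than $v$. This is a contradiction.
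\end{proof}

Fix $i$, and let $z$ be an $r_i\times d_i$ matrix of variables. Let $k'$ be the localization of $k[z]$ at all polynomials whose coefficients generate the unit ideal. This ring is Noetherian and faithfully flat over $k$. Its maximal ideals are the ideals $\fp k'$ with $\fp$ maximal in $k$, and $k'/\fp k'=(k/\fp)(z)$; see \cite[Section 6]{Na}. The rows of $z$ form a basis of a direct summand $F\subseteq E_i\otimes k'$. We define the \emph{generic derivative} of a module $N$ and of a complex $C$ by
\[
\Theta_iN=\coker(F\otimes_kN\to k'\otimes_k\Sigma_iN),\qquad\boldsymbol\Theta_iC=\mathrm{cone}(F\otimes_kC\to k'\otimes_k\Sigma_iC).
\]
Both are defined over $k'$, and each further derivative uses new variables. These functors preserve finite generation, rank $\leqslant\bfr$, and negligibility.

\begin{lemma}\label{generic}
The kernel of $F\otimes N\to k'\otimes\Sigma_iN$ is negligible, and it is zero if $N$ is torsion free. Consequently, modulo negligible modules, $\Theta_i$ is exact and $H^j(\boldsymbol\Theta_iC)\cong\Theta_iH^j(C)$.
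\end{lemma}

\begin{proof}
The exterior product of the rows of $z$ is $\omega=\sum_Iz_Ie_I$, where the $z_I$ are the maximal minors of $z$ and the $e_I$ form the standard basis of $\bigwedge^{r_i}E_i$. Distinct minors share no monomial, so the coefficients of $\omega$ span $\bigwedge^{r_i}E_i$. If $N$ is torsion free, the kernel is zero by Lemmas \ref{shift}(3), \ref{torsion}(4), and \ref{mccoy}. In general, apply this to the quotient of $N$ by its largest negligible submodule. The last statement follows from the long exact sequence of a cone.
\end{proof}

\subsection{Hilbert series}

\begin{lemma}\label{hilbert}
Let $k$ be a field, and extend $h$ to $\D$ by Euler characteristics. Let $N$ be a finitely generated module of rank $\leqslant\bfr$. One has:
\begin{enumerate}
\item For $C\in\D_\bfs$, the series $h_C$ is a polynomial times $e^{\bfs\cdot x}$. Hence $h_N=\sum_{\bfs\leqslant\bfr}p_\bfs(N)e^{\bfs\cdot x}$.
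\item $p_\bfr(N)=0$ if and only if $N$ is negligible.
\item $p_\bfr(\Theta_iN)=\partial p_\bfr(N)/\partial x_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): The series of a standard complex is $\frac{x^\bfa}{\bfa!}\,\chi\big(\exp(\sum_ix_i[\cQ_i])\cdot[\cW]\big)$, and each class $[\cQ_i]-s_i$ is nilpotent in $K_0(Y_\bfs)$. Now use Theorem \ref{structure}(1).

(2): If $N$ is negligible, use (1) and Lemma \ref{torsion}(3). Otherwise $N$ has a nonzero torsion free quotient $N'$, and Lemma \ref{generic} gives $\dim N'_{\bfn+\bfo_i}\geqslant r_i\dim N'_\bfn$. The case $\bfr=\mathbf 0$ is clear, so assume that $I=\{i\mid r_i>0\}$ is nonempty. Choose $\bfn$ with $N'_\bfn\neq0$. In type $\bfn+l\sum_{i\in I}\bfo_i$, the dimension of $N$ is at least $(\prod_{i\in I}r_i)^l$. The contribution of each $\bfs<\bfr$ has a smaller exponential growth rate in $l$. Hence $p_\bfr(N)\neq0$.

(3): We have $h_{\Sigma_iN}=\partial h_N/\partial x_i$ and $(\partial/\partial x_i-r_i)(p\,e^{\bfr\cdot x})=(\partial p/\partial x_i)\,e^{\bfr\cdot x}$. By (2), the kernel in Lemma \ref{generic} does not contribute to $p_\bfr$.
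\end{proof}

\begin{lemma}\label{nakayama}
Let $N$ be a finitely generated module of rank $\leqslant\bfr$ that is not negligible. Then $N/\fp N$ is not negligible for some maximal ideal $\fp$ of $k$.
\end{lemma}

\begin{proof}
Since $\fa_\bfr$ acts nilpotently on $N$, the module $V=N/\fa_\bfr N$ is not negligible. Neither is the $\cQ$-module $\cV$ of Lemma \ref{sheaf}, by Lemma \ref{push}. Take $\varphi\colon\cV\to M_\cQ(\cW)$ as in Lemma \ref{approx}. As $\pi$ is proper, there is a maximal ideal $\fp$ with $\cW/\fp\cW\neq0$. The composite $\cV\to M_\cQ(\cW/\fp\cW)$ is nonzero, because $\bfa$ lies in $B(M_\cQ(\cW/\fp\cW))$ but not in $B(\coker\varphi)$. Since $\cV$ is a quotient of $V\otimes\cO$, the map $V\to\pi_*M_\cQ(\cW/\fp\cW)$ is nonzero. Its image is torsion free and is killed by $\fp$.
\end{proof}

\begin{proposition}\label{delta}
Let $N$ be a finitely generated module of rank $\leqslant\bfr$. One has:
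\begin{enumerate}
\item $\delta_\bfr(N)$ is the supremum of the numbers $e\geqslant0$ such that some $\Theta_{i_e}\cdots\Theta_{i_1}N$ is not negligible.
\item $\delta_\bfr(N)=\max\{\delta_\bfr(N'),\delta_\bfr(N/N')\}$ for every submodule $N'$, and $\delta_\bfr(N)=-\infty$ if and only if $N$ is negligible.
\item $\delta_\bfr(\pi_*M_\cQ(\cW))\geqslant|\bfa|+\dim\cW$ for every nonzero coherent sheaf $\cW$ of type $\bfa$ on $Y_\bfr$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): Over a field this follows from Lemma \ref{hilbert}. In general, the reductions of $\Theta_{i_e}\cdots\Theta_{i_1}N$ at the maximal ideals of its coefficient ring are the modules $\Theta_{i_e}\cdots\Theta_{i_1}(N/\fp N)$. Now apply Lemma \ref{nakayama}.

(2): This follows from (1) and Lemma \ref{generic}.

(3): We use induction on $|\bfa|+\dim\cW$, over all coefficient rings. The module $\pi_*M_\cQ(\cW)$ is torsion free. It is nonzero, as it contains $H^0(Y_\bfr,\cW\otimes\cO(n))$ for all $n$. So its stable degree is at least 0.

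The functor $\pi_*$ is exact modulo negligible modules. Thus Lemma \ref{shift}(1) gives, over $k'$ and modulo negligible modules,
\[
\Theta_i\pi_*M_\cQ(\cW)\cong\pi_*M_\cQ(\cW')\oplus\pi_*M_\cQ(\Sigma_i\cW),\qquad\cW'=\coker(F\otimes\cO\to\cQ_i)\otimes\cW.
\]
If some $a_i>0$, apply the induction hypothesis to the second summand and use (1).

Suppose that $\bfa=\mathbf 0$ and $e=\dim\cW>0$. Choose an irreducible component $Z$ of dimension $e$ of a fiber of $\supp\cW$, and choose $i$ so that the projection of $Z$ to $\Gr(r_i,E_i)$ is not constant. The support of $\cW'$ is the intersection of $\supp\cW$ with the pullback of the ample divisor $\det(F\otimes\cO\to\cQ_i)=0$. This divisor meets $Z$, so $\dim\cW'\geqslant e-1$. Some quotient of $\cW'$ then has dimension exactly $e-1$: restrict $\cW'$ to a suitable closed subvariety of a closed fiber. The induction hypothesis, together with (1) and (2), finishes the proof.
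\end{proof}

\section{Regularity}

\subsection{The top linear strand}

\begin{lemma}\label{top}
Let $C\in\D$ be nonzero, and put $\rho=\reg(C)$.
\begin{enumerate}
\item If $C\in\D_{\leqslant\bfr}$, then $H^{-\rho}(\Phi(C))$ is $(\bfd-\bfr)$-torsion free.
\item If $C$ is built from the $\D_\bfs$ with $\bfs\not\leqslant\bfr$, then all cohomology of $\Phi(C)$ is $(\bfd-\bfr)$-negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): By Theorem \ref{structure}(1) and Lemma \ref{local}(2), the complex $\Phi(C)$ is built from local modules of ranks $\geqslant\bfd-\bfr$. Let $i$ satisfy $r_i<d_i$, and put $\bfu=\bfd-(r_i+1)\bfo_i$. Lemma \ref{local}(1) gives $\RG_\bfu\Phi(C)=0$. Hence $\Gamma_\bfu$ kills the lowest cohomology $H^{-\rho}(\Phi(C))$. So no nonzero element of this module is killed by $\bigwedge^{d_i-r_i}E_i^*$. This also holds, trivially, when $r_i=d_i$. Now use Lemma \ref{torsion}(4).

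(2): Here $\Phi(C)$ is built from local modules of ranks $\bfd-\bfs\not\geqslant\bfd-\bfr$, and Lemma \ref{torsion}(2) applies.
\end{proof}

\begin{proposition}\label{monotone}
For every $C\in\D$ one has $\reg(\RG_\bfr C)\leqslant\reg(C)$.
\end{proposition}

\begin{proof}
Consider the triangle \eqref{triangle} with $C'=\RG_\bfr C$. We may assume $C'\neq0$. For $\rho=\reg(C')$ there is an exact sequence
\begin{equation}\label{topseq}
H^{-\rho}(\Phi(C))\to H^{-\rho}(\Phi(C'))\to H^{1-\rho}(\Phi(C'')).
\end{equation}
By Lemma \ref{top}, the middle term is nonzero and $(\bfd-\bfr)$-torsion free, while the last term is $(\bfd-\bfr)$-negligible. So the first term is not $(\bfd-\bfr)$-negligible. In particular it is nonzero.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{lower}
Let $C\in\D_{\leqslant\bfr}$. One has:
\begin{enumerate}
\item $\reg(\boldsymbol\Theta_iC)\leqslant\reg(C)-1$ for every $i$;
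\item $j+\delta_\bfr(H^j(C))\leqslant\reg(C)$ for every $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): We may assume $C\neq0$. Put $\rho=\reg(C)$ and $H=H^\rho(L(C))$. By \eqref{contraction}, the complex $L(\boldsymbol\Theta_iC)$ has no cohomology above degree $\rho$. Its cohomology in degree $\rho$ is the cokernel of
\begin{equation}\label{onto}
k'\otimes\Sigma_iH\to\big((E_i\otimes k')/F\big)\otimes H.
\end{equation}
Each $H(T)$ is a finitely generated $k$-module. So it suffices to prove that \eqref{onto} is surjective modulo each maximal ideal $\fp k'$.

Let $\kappa=k/\fp$ and $N=\Hom_k(H,\kappa)$. The $\kappa(z)$-dual of the reduction of \eqref{onto} is the multiplication
\[
F^\perp\otimes_\kappa N\to\kappa(z)\otimes_\kappa\Sigma_iN,
\]
where $F^\perp\subseteq E_i^*\otimes\kappa(z)$ is the annihilator of $F$. The exterior product of a basis of $F^\perp$ is a nonzero multiple of $\sum_I\pm z_Ie^*_{[d_i]\setminus I}$, whose coefficients span $\bigwedge^{d_i-r_i}E_i^*\otimes\kappa$. Since $\kappa$ embeds in $J$, the module $N$ embeds in $H^{-\rho}(\Phi(C))$. It is therefore $(\bfd-\bfr)$-torsion free by Lemma \ref{top}. Lemmas \ref{shift}(3) and \ref{mccoy} now show that the dual map is injective.

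(2): Suppose that $\Theta_{i_e}\cdots\Theta_{i_1}H^j(C)$ is not negligible. By Lemma \ref{generic}, $H^j(\boldsymbol\Theta_{i_e}\cdots\boldsymbol\Theta_{i_1}C)\neq0$. Each intermediate complex lies in $\D_{\leqslant\bfr}$ over its own coefficient ring. So (1) and Lemma \ref{basic}(1) give $j\leqslant\reg(C)-e$. Now use Proposition \ref{delta}(1).
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{upper}
If $N$ is finitely generated of rank $\leqslant\bfr$, then $\reg(\Pi_\bfr N)=\delta_\bfr(N)$.
\end{proposition}

\begin{proof}
The map $N\to H^0(\Pi_\bfr N)$ has negligible kernel and cokernel. Hence Proposition \ref{lower}(2) gives $\delta_\bfr(N)\leqslant\reg(\Pi_\bfr N)$.

For the reverse inequality, filter $N$ by the powers of $\fa_\bfr$. By Proposition \ref{delta}(2) and Lemma \ref{sheaf}, we may assume that $N=\pi_*\cV$ for a finitely generated $\cQ$-module $\cV$. Write
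\[
\rho(\cV)=\reg(\Pi_\bfr\Rp\cV)=\reg(\Pi_\bfr\pi_*\cV),\qquad\delta(\cV)=\delta_\bfr(\pi_*\cV).
\]
We have just seen that $\delta\leqslant\rho$. By Lemma \ref{push} and Proposition \ref{delta}(2), the value of $\delta$ on the middle term of a short exact sequence is the larger of its values on the ends. We prove the two inequalities
\begin{equation}\label{two}
\rho(\cV)\leqslant\dim\cV+\max_{\bfb\in B(\cV)}|\bfb|,\qquad\rho(\cV)\leqslant\delta(\cV)
\end{equation}
by induction on the size of $B(\cV)$. If this set is empty, then $\rho(\cV)=-\infty$.

Otherwise take $\varphi\colon\cV\to M_\cQ(\cW)$ as in Lemma \ref{approx}, and put $e=|\bfa|+\dim\cW$. Lemma \ref{local}(3) gives $\rho(M_\cQ(\cW))\leqslant e$. The cokernel of $\varphi$ is supported in $\supp\cW$, so the first inequality in \eqref{two} gives $\rho(\coker\varphi)\leqslant e-1$. Therefore
\begin{equation}\label{step}
\rho(\cV)\leqslant\max\{\rho(\ker\varphi),\ \rho(M_\cQ(\cW)),\ \rho(\coker\varphi)+1\}\leqslant\max\{\rho(\ker\varphi),\,e\}.
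\end{equation}
This proves the first inequality for $\cV$.

Next, $\delta(M_\cQ(\cW))\geqslant e$ by Proposition \ref{delta}(3), whereas $\delta(\coker\varphi)\leqslant\rho(\coker\varphi)<e$. Hence $\delta(\cV)\geqslant\delta(\operatorname{im}\varphi)\geqslant e$. By induction we also have $\rho(\ker\varphi)\leqslant\delta(\ker\varphi)\leqslant\delta(\cV)$. The second inequality now follows from \eqref{step}.
\end{proof}

\subsection{A proof of Theorem \ref{main}}

\begin{proof}[A proof of Theorem \ref{main}]
We prove, for every $C\in\D$, that
\begin{equation}\label{formula}
\reg(C)=\max_{\bfr,\,j}\,\{\,j+\delta_\bfr(H^j_\bfr(C))\,\}.
\end{equation}
Propositions \ref{lower} and \ref{monotone} give
\[
j+\delta_\bfr(H^j_\bfr(C))\leqslant\reg(\RG_\bfr C)\leqslant\reg(C).
\]
Conversely, by \eqref{pieces} and the truncations of $\RG_\bfr C$, the complex $C$ is an iterated extension of the finitely many nonzero objects $\Pi_\bfr(H^j_\bfr(C))[-j]$. By Proposition \ref{upper}, such an object has regularity $j+\delta_\bfr(H^j_\bfr(C))$.
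\end{proof}

\section{Applications}

\subsection{Homological degrees}

\begin{proof}[A proof of Theorem \ref{tail}]
By Theorem \ref{structure}(2) and \eqref{pieces}, the modules $H^j_\bfr(V)$ vanish for all $\bfr\neq\bfd$ if and only if $V\in\D_\bfd$. Relative projective modules lie in $\D_\bfd$.

Conversely, let $0\neq V\in\D_\bfd$. Then $V=\Pi_\bfd V$ is not $\bfd$-negligible. Since $Y_\bfd=\Spec k$, Lemma \ref{approx} gives a map $\varphi\colon V\to M_E(W)$, where we choose $\bfa\in B(V)$ with $|\bfa|$ as large as possible. By \eqref{two}, one has $\delta_\bfd(\ker\varphi)\leqslant|\bfa|$ and $\delta_\bfd(\coker\varphi)\leqslant|\bfa|-1$. The cone of $\varphi$ lies in $\D_\bfd$, so its regularity is at most $|\bfa|-1$ by \eqref{formula}. Its top cohomology $\coker\varphi$ is therefore generated in degrees below $|\bfa|$. But it is a quotient of $M_E(W)$, so it is zero. Thus $\ker\varphi\in\D_\bfd$, and $V$ is relative projective by induction on the size of $B(V)$.

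Now suppose that $V\notin\D_\bfd$. Take the triangle $V'\to V\to V''\to$ of \eqref{triangle} with $\Omega=\{\bfs\neq\bfd\}$. Then $V'\neq0$, its cohomology is $\bfd$-negligible, and $\RG_\bfr V'=\RG_\bfr V$ for $\bfr\neq\bfd$. By \eqref{formula}, the number $\rho=\reg(V')$ is the maximum in the theorem. In particular $\rho\geqslant0$.

We have $V''\in\D_\bfd$, and $\cR=0$ on $Y_\bfd$. So \eqref{strand} shows that $L(V'')(T)$ is acyclic for $|T|\gg0$. As $H_s(V)$ vanishes in degrees below $s$, we get $\hd_s(V)\leqslant s+\rho$ for $s\gg0$.

It remains to see that $Z=H^{-\rho}(\Phi(V'))$ is nonzero in every large degree. The complex $\Phi(V')$ is built from local modules of nonzero ranks. Hence $\RG_{\mathbf 0}\Phi(V')=0$, and so $\Gamma_{\mathbf 0}Z=0$. Every nonzero element of $Z$ therefore has a nonzero multiple in the next degree.
\end{proof}

\subsection{Hilbert functions and Betti numbers}

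\begin{proof}[A proof of Theorem \ref{numerical}]
(1): By Lemma \ref{hilbert}(1), the third term of the triangle $\RG_\bfr V\to V\to V''\to$ contributes nothing to $p_\bfr$. This gives the formula for $p_\bfr(V)$, and Theorem \ref{main} bounds its degree. For $\FI_d$, the polynomial $p_0(V)$ affects $\dim V_n$ only for $n\leqslant\reg(V)$.

(2): Take $J=k$, and let $r$ be the least rank with $\RG_rV\neq0$. Put $Z^\rho=H^{-\rho}(\Phi(V))$, so that
\[
\sum_n\dim H_s(V)_n=\sum_{\rho=0}^{\reg(V)}\dim Z^\rho_{s+\rho}.
\]
The terms of $\Phi(V)$ are finitely generated induced $E^*$-modules, so each $Z^\rho$ is finitely generated. By \eqref{pieces}, $V$ is built from standard complexes of ranks $\geqslant r$. Hence each $Z^\rho$ has rank $\leqslant d-r$ by Lemma \ref{local}(2). If $r=d$, the displayed sum vanishes for $s\gg0$, and the limit is 0.

Let $r<d$. By \eqref{topseq}, some $Z^\rho$ is not $(d-r)$-negligible. Lemma \ref{hilbert} then shows that the displayed sum is asymptotic to $c\,s^e(d-r)^s$ for some $c>0$ and $e\geqslant0$. The limit is therefore $d-r$.
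\end{proof}

\section{Questions and further remarks}

\subsection{The onset of linearity}

Theorem \ref{tail} does not say how large $s$ must be. For $\FI$ there is a bound in terms of local cohomology \cite{B1}. When some $d_i>1$, the computation \eqref{strand} suggests that a bound must also involve the cohomology of twists of the sheaves $\cW$, and not only the dimensions of their supports.

\subsection{Arbitrary coefficient rings}

We used Noetherianity for the Artin--Rees lemma, for Serre's theorems, and for Nakayama's lemma. The description of $\delta_\bfr$ in Proposition \ref{delta}(1) makes sense over any commutative ring. With that definition, does Theorem \ref{main} hold for every $\C$-module of finite regularity?

\subsection{Matching categories}

Our results do not cover the category $\FIM$, or other twisted commutative algebras with generators of degree greater than one. Regularity can be infinite there, so the top linear strand used in Lemma \ref{top} need not exist. It would be interesting to know whether local cohomology still determines the growth of $\hd_s(V)$.

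\end{document}
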